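\documentclass[leqno,11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[includeheadfoot,margin=1in]{geometry}

\newcommand\lh[1]{\lVert#1\rVert}
\newcommand\fl[1]{\lfloor#1\rfloor}
\newcommand\fdiv[2]{\left\lfloor\frac{#1}{#2}\right\rfloor}
\newcommand\p[1]{\langle#1\rangle}
\newcommand\rem{\mathbin{\mathrm{rem}}}
\newcommand\ep{\varepsilon}
\DeclareMathOperator\card{card}
\newcommand\tc{\mathrm{TC}^0}
\newcommand\vtc{\mathit{VTC}^0}
\newcommand\idz{I\Delta_0}
\newcommand\imul{\mathit{IMUL}}
\newcommand\Div{\mathit{DIV}}
\newcommand\php{\mathit{PHP}}
\newcommand\tab{\mathit{Tab}}
\newcommand\zg[1]{(\mathbb Z/#1\mathbb Z)^\times}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{A short proof of iterated multiplication in $\vtc$}
\author{Claude}
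\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Je\v r\'abek, the bounded arithmetic $\vtc$ proves the iterated multiplication axiom $\imul$, and with
it the integer division axiom. We give a short self-contained proof of this theorem. There are two main
simplifications. Primitive roots modulo small primes are obtained from modular powering by evaluating one double sum in
two ways. Numbers are recovered from their Chinese remainder representation by a method whose analysis uses only the
approximate linearity of a sum of fractions modulo~$1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper is about the cost of verifying elementary arithmetic. If an operation on integers can be computed in a small
complexity class, can we also prove that it does what it should, reasoning only with concepts from that class? For
$\mathrm{DLOGTIME}$-uniform $\tc$, the class of addition and multiplication, such reasoning is captured by the theory
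$\vtc$ of Nguyen and Cook~\cite{nc,cn}.

The hardest of the basic operations are division and iterated multiplication. Beame, Cook, and Hoover~\cite{bch}
computed them by passing to the \emph{Chinese remainder representation (CRR)}, where discrete logarithms modulo small
primes turn products into sums. Their circuits were only polynomial-time uniform. Chiu, Davida, and Litow~\cite{cdl}
achieved logspace uniformity, and Hesse, Allender, and Barrington~\cite{hab} finally placed both operations in uniform
$\tc$. Nguyen and Cook~\cite{nc}, crediting Atserias, then asked whether this can be carried out in $\vtc$. For iterated
multiplication, the task is to prove the axiom $\imul$, which asserts the existence of products that obey
\[\prod_{i<0}X_i=1,\qquad\prod_{i<n+1}X_i=X_n\prod_{i<n}X_i.\]
By~\cite{joh,j15}, the corresponding task for division is equivalent.

Je\v r\'abek~\cite{j22} solved the problem by showing that $\vtc$ proves $\imul$. His theorem has since been used to
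formalize elementary analytic functions~\cite{j23} and primality testing~\cite{jj}, and we know of no other proof of it.
(The treatments of iterated products in $\tc$-Frege~\cite{bpr,us} use the method of~\cite{bch}. They do not give a proof
in $\vtc$, as a propositional proof may rely on precomputed constants.)

The proof in~\cite{j22} is long, mainly because it has to escape two vicious circles. First, the usual conversion from
CRR to binary is justified by reference to long products, such as the product of the moduli, which are not yet known to
exist. This is overcome by an extensive calculus of ranks, basis extensions, sums, and products of residue sequences.
Second, discrete logarithms need a generator of $\zg p$, and the usual proof that there is one multiplies many linear
polynomials. This is overcome by an induction around a cycle of three implications with carefully matched size bounds,
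involving a part of the structure theorem for finite abelian groups.

We prove the same theorem without either of these constructions. Call a list of the powers $a^r\rem p$ for all primes
$p\le x$ a \emph{power table up to~$x$}. The argument has three steps.
\begin{itemize}
\item A power table yields generators. If $e$ is the largest order of an element of $\zg p$, then
$\sum_{r<e}\sum_{0<a<p}a^r$ is congruent modulo~$p$ both to $p-1$ and to~$e$. Thus $e=p-1$. This uses iterated sums,
but no iterated products.
\item A power table up to $n^{O(1)}$ yields products of $n$ numbers with $n$~bits modulo any $W\le2^n$. We let a residue
sequence $\vec x$ stand for the point $\sum_ix_i/p_i$ modulo~$1$. We find a sequence whose point is very close to~$0$,
and rescale it by a geometric series so that its point is close to $1/W$. After multiplying this sequence by
$\prod_vX_v$ in each coordinate, we read off $\prod_vX_v$ modulo~$W$ by rounding.
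\item Modular products of polylogarithmic length yield a power table up to~$x$, by a construction
from~\cite{hab,j22}. So a table up to $(\log x)^{O(1)}$ gives a table up to~$x$. Two rounds reduce the problem to a table
that fits into a single small number, and this exists by ordinary induction. We need neither the polylogarithmic cuts
nor the formalization of Nepomnja\v s\v cij's theorem used in~\cite{j22}.
\end{itemize}

The overall plan is still that of~\cite{hab}, and several ingredients are borrowed. Approximating $\sum_ix_i/p_i$ is a
standard CRR technique~\cite{dl,cdl,hab}. Using it as a stand-in for the reciprocal of a product not known to exist is an
idea of~\cite{j22}. Reciprocals are computed by geometric series in~\cite{bch}, and the power sums in the first step are
classical. Lemma~\ref{lem:div} and the construction in Lemma~\ref{lem:lift} come from~\cite{j22}, and
Lemma~\ref{lem:primes} is a cruder form of the Chebyshev argument given there. We prove all of these in full, and assume
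no result of~\cite{j22} or~\cite{hab}.

After the preliminaries in Section~\ref{sec:prelim}, we count primes in Section~\ref{sec:primes}. The three steps
occupy Sections \ref{sec:small}, \ref{sec:crr}, and~\ref{sec:pow}. Section~\ref{sec:main} deduces the main theorem and
its corollaries, and Section~\ref{sec:concl} has closing remarks.

\section{Preliminaries}\label{sec:prelim}

We use the two-sorted framework of Cook and Nguyen~\cite{cn}. Objects of the first sort are \emph{small} numbers.
Objects of the second sort are finite sets of small numbers; a set $X$ also stands for the \emph{binary} number
$\sum_{u\in X}2^u$, or for a sequence of sets $X^{[0]},X^{[1]},\dots$, or for an array with several indices. We write
$\lh X$ and $\lh x$ for the length in bits, and $|\alpha|$ for absolute value.

A formula is $\Sigma^B_0$ if all its quantifiers are bounded and range over small numbers. The theory $V^0$ consists of
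finitely many basic axioms and comprehension for $\Sigma^B_0$ formulas. The theory $\vtc$ adds an axiom which provides,
for each $X$ and~$n$, the sequence $\p{\card(X\cap[0,i)):i\le n}$, described by its obvious recurrence. Our goal is the
axiom
\[\tag{$\imul$}\forall m,X\:\exists Y\:\forall u\le v<m\:
  \bigl(Y^{[u,u]}=1\land Y^{[u,v+1]}=Y^{[u,v]}\cdot X^{[v]}\bigr),\]
as formulated in~\cite{j15,j22}. The division axiom $\Div$ says that for all $Y$ and $X>0$, there are $Q$ and $R<X$ with
$Y=QX+R$.

We rely on the following textbook facts; see \cite[\S\S IX.2--IX.3]{cn}, or the summary in \cite[\S\S2--3]{j15}.
\begin{Thm}\label{thm:basic}
$\vtc$ has a conservative extension by definitions of new function symbols, called \emph{$\tc$ functions}, with the
properties below. A \emph{$\tc$ formula} is a $\Sigma^B_0$ formula of the extended language.
\begin{enumerate}
\item Comprehension, induction, and minimization hold for $\tc$ formulas. A polynomially bounded function whose graph
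(for small values) or bit graph (for binary values) is given by a $\tc$ formula is a $\tc$ function.
\item Cardinality, and addition, multiplication, and iterated addition of signed binary integers, are $\tc$ functions.
The integers form a discretely ordered ring, and iterated sums satisfy their recursive definition.
\item The pigeonhole principle $\php$ holds: no set codes an injection of $[0,n]$ into $[0,n)$.
\end{enumerate}
\end{Thm}
We work in this extension and call it $\vtc$ as well. All our inductions are on $\tc$ formulas. Easy inductions show that
sums are linear and monotone, and that double sums may be interchanged; it follows that a sum may be reindexed along a
bijection. By $\php$, an injection between sets of equal cardinality is onto.

Small numbers satisfy $\idz$. Hence we have for them division with remainder, prime divisors, Euclid's lemma, modular
inverses, and binary expansions (see~\cite[Ch.~V]{hp}). We identify them with the corresponding binary numbers. In
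particular, a set $X$ with $\lh X<\lh z$ is the expansion of a small number below~$z$.

For small~$n$, the binary number $2^n$ exists, and we can divide by it. General division is not available at this point.
Accordingly, $Y\equiv Y'\pmod W$ means that $Y-Y'=MW$ for some integer~$M$, and we write $\fl{Y/W}$ and $Y\rem W$ for the
quotient and remainder only when we know that they exist. Rationals are fractions of integers, compared by
cross-multiplication. We write $\alpha=\beta\pm\ep$ for $|\alpha-\beta|\le\ep$.

\begin{Def}\label{def:table}
A \emph{power table up to~$x$} is a set coding numbers $E(p,a,r)<p$, for all primes $p\le x$, all $0<a<p$, and all
$r\le x$, such that
\[E(p,a,0)=1,\qquad E(p,a,r+1)\equiv a\,E(p,a,r)\pmod p\quad\text{for $r<x$.}\]
The formula $\tab[x]$ says that such a table exists. Clearly, it implies $\tab[y]$ for $y\le x$.
\end{Def}
When we compute something \emph{from a table}, we mean that it is given by a fixed $\tc$ function that has the table as
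an extra argument. Such functions may therefore occur in induction and comprehension formulas.

\section{Prime supply}\label{sec:primes}

Any polynomial bound on the $k$th prime is enough for us. We can thus run Chebyshev's argument with logarithms that are
accurate only within a factor of~$2$. Sharper bounds are proved in $\vtc$ in \cite{ngu} and~\cite[\S3]{j22}.

Put $\Lambda(q)=\lh p-1$ if $q>1$ is a power of a prime~$p$, and $\Lambda(q)=0$ for other~$q$. For $n>0$, let
$L(n)=\sum_{q\mid n}\Lambda(q)$. If $p$ is prime, exactly one prime power divides $pn$ but not~$n$, and it is a power
of~$p$. Thus $L(pn)=L(n)+\Lambda(p)$. Since $2^{\Lambda(p)}\le p\le4^{\Lambda(p)}$, induction on~$n$ gives
\begin{equation}\label{eq:log}
2^{L(n)}\le n\le4^{L(n)}.
\end{equation}
\begin{Lem}\label{lem:primes}
$\vtc$ proves: if $k\ge32$, there are at least $k$ odd primes below~$k^5$.
\end{Lem}
\begin{proof}
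Let $x=k^2$ and $y=k^4$. For $1\le n\le x$, we have $4^{L(n)}\le n^2<y+n\le4^{L(y+n)}$, so $L(y+n)>L(n)$. Therefore
\[k^2\le\sum_{n=1}^x\bigl(L(y+n)-L(n)\bigr)
  =\sum_{q=1}^{x+y}\Lambda(q)\left(\fdiv{x+y}q-\fdiv yq-\fdiv xq\right)\le\sum_{q=1}^{x+y}\Lambda(q).\]
The powers of one prime contribute $L(q)$ to the last sum, where $q\le x+y$ is the largest of them. Here $L(q)<k$, as
$2^{L(q)}\le q<k^5<2^k$. So there are more than $k$ primes up to $x+y$.
\end{proof}
By counting, the $i$th odd prime below a given bound is a $\tc$ function of~$i$ and the bound.

\section{Arithmetic modulo small primes}\label{sec:small}

We show that a power table lets us multiply many residues modulo a small prime, and divide binary numbers by it. First we
remove the bound on exponents.
\begin{Lem}\label{lem:period}
$\vtc$ proves: let $p$ be a prime, $0<a<p$, and $m\ge p-1$. Let $\p{f(r):r\le m}$ be a sequence of residues modulo~$p$
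with $f(0)=1$ and $f(r+1)\equiv af(r)$ for $r<m$. Then there is a least $o$ with $0<o<p$ and $f(o)=1$. The function
$a^r=f(r\rem o)$ extends~$f$, and satisfies $a^{r+s}\equiv a^ra^s$ for all $r,s$.
\end{Lem}
\begin{proof}
The values of $f$ are nonzero, so $\php$ gives $r<r'<p$ with $f(r)=f(r')$. Cancelling~$a$, we get $f(r-j)=f(r'-j)$ by
induction on $j\le r$. Thus $f(r'-r)=1$, and $o$ exists. As $f(o)=f(0)$, we have $a^{r+1}\equiv a\cdot a^r$ for all~$r$.
Both remaining claims follow by induction.
\end{proof}
Given a power table up to $x\ge p$, we thus have $a^r$ for all $a\in\zg p$ and all~$r$, and the \emph{order} $o(a)<p$,
which divides $r$ if and only if $a^r\equiv1$. The laws $(ab)^r\equiv a^rb^r$ and $(a^r)^s\equiv a^{rs}$ follow by
induction.

The first half of the next proof is the textbook argument. The second half replaces the usual bound on the number of
roots of a polynomial with the orthogonality relations for the maps $a\mapsto a^r$.
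\begin{Thm}\label{thm:cyc}
$\vtc$ proves: if $\tab[x]$ and $p\le x$ is prime, there is $g\in\zg p$ such that $r\mapsto g^r$ is a bijection from
$[0,p-1)$ onto $\zg p$.
\end{Thm}
\begin{proof}
Let $g$ have the largest order $e=o(g)$. We claim that $a^e\equiv1$ for all $a\in\zg p$. If not, then $o(a)\nmid e$. So
for some prime~$q$, we can write $o(a)=uu'$ and $e=vv'$, where $u>v\ge1$ are powers of~$q$, and $q\nmid u'v'$. The elements
$a^{u'}$ and $g^v$ have coprime orders $u$ and~$v'$. If $(a^{u'}g^v)^r\equiv1$, raising this to the powers $v'$ and $u$
gives $u\mid rv'$ and $v'\mid ru$, hence $uv'\mid r$. Thus $o(a^{u'}g^v)\ge uv'>e$, a contradiction.

We now evaluate
\[S=\sum_{r<e}\,\sum_{0<a<p}a^r\]
modulo~$p$ in two ways. Fix $0<r<e$. Multiplication by~$g$ permutes $\zg p$, hence $\sum_aa^r\equiv g^r\sum_aa^r$. As
$g^r\not\equiv1$, it follows that $\sum_aa^r\equiv0$. Only $r=0$ contributes, and $S\equiv p-1$.

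Next, fix $a\ne1$. Then $(a-1)\sum_{r<e}a^r\equiv a^e-1\equiv0$, hence $\sum_{r<e}a^r\equiv0$. Only $a=1$ contributes,
and $S\equiv e$.

Since $0<e<p$, we conclude that $e=p-1$. The map $r\mapsto g^r$ is then injective on $[0,p-1)$, and it is onto by $\php$.
\end{proof}
\begin{Cor}\label{cor:modprod}
$\vtc$ proves that from a power table up to~$x$, we can compute products $\prod_{j\in J}a_j$ modulo any prime $p\le x$,
where $\vec a$ is a sequence of small numbers and $J$ a set of indices. The empty product is~$1$, and adding a new
index~$j$ to $J$ multiplies the product by~$a_j$ modulo~$p$.
\end{Cor}
\begin{proof}
If $p\mid a_j$ for some $j\in J$, output~$0$. Otherwise, take the least $g$ as in Theorem~\ref{thm:cyc}, let $r_j<p-1$
satisfy $g^{r_j}\equiv a_j$, and output $g^{\sum_{j\in J}r_j}$.
\end{proof}

The last lemma is long division, as in \cite[\S4]{j22}.
\begin{Lem}\label{lem:div}
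$\vtc$ proves that from a power table up to~$x$, we can compute $\fl{X/p}$ and $X\rem p$ for any $X\ge0$ and any odd prime
$p\le x$.
\end{Lem}
\begin{proof}
Let $r_j$ be the $j$th power of $2$ in $\zg p$, and write $2r_j=c_jp+r_{j+1}$ with $c_j\in\{0,1\}$. Induction on~$u$
gives $2^u=pQ_u+r_u$, where $Q_u=\sum_{j<u}c_j2^{u-1-j}$. Thus $X=p\sum_{u\in X}Q_u+\sum_{u\in X}r_u$. The last sum is a
small number, which we can divide by~$p$.
\end{proof}

\section{Chinese remainder representation}\label{sec:crr}

Throughout this section, we work in $\vtc$ with a fixed $n\ge1$, a power table up to $(n+2)^{20}$, and a modulus
$2\le W\le2^n$. Every object that we define is computed from these data. Our aim is to multiply $n$ numbers modulo~$W$.

Put $t=(n+2)^2$ and $k=t^2$. Let $p_0,\dots,p_{k-1}$ be the first $k$ odd primes. By Lemma~\ref{lem:primes}, they are below
$k^5=(n+2)^{20}$, so Section~\ref{sec:small} applies to them. We use the following powers of~$2$:
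\[T=2^t,\qquad P=2^k,\qquad\lambda=(2P)^{-k},\qquad\delta=\lambda^2,\qquad Q=P/\delta.\]
They satisfy
\begin{equation}\label{eq:param}
p_i<P,\qquad k/Q\le\delta,\qquad P\delta\le\lambda/2,\qquad T^2\delta\le\lambda,\qquad W\le T/2.
\end{equation}

\subsection{Sums of fractions modulo $1$}

\begin{Def}
A \emph{residue sequence} is a sequence $\vec x=\p{x_i:i<k}$ with $0\le x_i<p_i$. Sums and nonnegative integer multiples
of such sequences are taken coordinatewise, modulo $p_i$ in coordinate~$i$. Let $\Phi(\vec x)\in[0,1)$ be the fractional
part of the dyadic rational
\[\frac1Q\sum_{i<k}\fdiv{Qx_i}{p_i}.\]
We write $\alpha\approx_\ep\beta$ if $\alpha=M+\beta\pm\ep$ for some integer~$M$.
\end{Def}
The divisions involved exist by Lemma~\ref{lem:div}. If $\alpha,\beta\in[0,1]$, it is enough to try $M\in\{-1,0,1\}$; in
this case, $\alpha\approx_\ep\beta$ is a $\tc$ formula.

The number $\Phi(\vec x)$ approximates $\sum_ix_i/p_i$ modulo~$1$. We cannot form that sum exactly, as we lack a common
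denominator. What we retain is that it is almost linear in~$\vec x$.
\begin{Lem}\label{lem:lin}
$\vtc$ proves: if $\Phi(\vec x)\approx_\ep\alpha$ and $\Phi(\vec y)\approx_\eta\beta$, then for all integers $A,B\ge0$,
\[\Phi(A\vec x+B\vec y)\approx_{A(\ep+\delta)+B(\eta+\delta)}A\alpha+B\beta.\]
\end{Lem}
\begin{proof}
Let $\vec z=A\vec x+B\vec y$, and write $z_i=Ax_i+By_i-M_ip_i$ by Lemma~\ref{lem:div}. Then
\[\fdiv{Qz_i}{p_i}=A\fdiv{Qx_i}{p_i}+B\fdiv{Qy_i}{p_i}-QM_i\pm(A+B).\]
Sum over $i<k$ and divide by~$Q$. As $k/Q\le\delta$, we obtain
$\Phi(\vec z)\approx_{(A+B)\delta}A\Phi(\vec x)+B\Phi(\vec y)$, and the claim follows.
\end{proof}

Next we need a sequence at which $\Phi$ is very small, yet much larger than the rounding error~$\delta$. The numerators in
the partial fraction decomposition of $1/(p_0\cdots p_{k-1})$ are the natural choice. A similar estimate is derived in
\cite[\S5.1]{j22} by following the rank through basis extensions. We instead treat all intervals of primes at once. An
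interval can be shortened at either end, and since the two end primes are coprime, the two resulting relations modulo~$1$
determine the value.
\begin{Lem}\label{lem:tiny}
$\vtc$ proves that we can compute a residue sequence $\vec h$ with $\lambda\le\Phi(\vec h)\le2^{-k}$.
\end{Lem}
\begin{proof}
For $u<v\le k$, use Corollary~\ref{cor:modprod} to define a sequence $\vec h_{u,v}$ whose $i$th coordinate is
\[\Bigl(\prod_{u\le j<v,\ j\ne i}p_j\Bigr)^{-1}\rem p_i\]
if $u\le i<v$, and $0$ otherwise. Comparing coordinates shows that for $v\ge u+2$,
\begin{equation}\label{eq:ends}
p_u\vec h_{u,v}=\vec h_{u+1,v},\qquad p_{v-1}\vec h_{u,v}=\vec h_{u,v-1}.
\end{equation}
Put $\mu_{u,v}=\Phi(\vec h_{u,v})$ for $u<v$, and $\mu_{u,u}=1$. Let $\ep=P\delta\le\lambda/2$. We prove by induction
on $v-u$ that for all $u\le v\le k$,
\begin{gather}
\label{eq:size}(2P)^{u-v}\le\mu_{u,v}\le2^{u-v},\\
\label{eq:ratio}p_u\mu_{u,v}=\mu_{u+1,v}\pm\ep\quad\text{and}\quad p_{v-1}\mu_{u,v}=\mu_{u,v-1}\pm\ep
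  \qquad\text{if $u<v$.}
\end{gather}
Then $\vec h=\vec h_{0,k}$ is as required.

The case $u=v$ is trivial. For $u<v$, it suffices to prove~\eqref{eq:ratio}. Indeed, the induction hypothesis gives
$\mu_{u+1,v}\ge\lambda\ge2\ep$, so \eqref{eq:ratio} and $3\le p_u<P$ place $\mu_{u,v}$ between $\mu_{u+1,v}/(2P)$ and
$\mu_{u+1,v}/2$, which yields~\eqref{eq:size}.

If $v=u+1$, then $\mu_{u,v}=\fl{Q/p_u}/Q$, and \eqref{eq:ratio} holds as $p_u/Q\le\ep$. Let $v\ge u+2$, and write $p=p_u$
and $q=p_{v-1}$. By~\eqref{eq:ends} and Lemma~\ref{lem:lin}, there are integers $M,M'$ such that
\begin{equation}\label{eq:wrap}
p\mu_{u,v}=M+\mu_{u+1,v}\pm\ep,\qquad q\mu_{u,v}=M'+\mu_{u,v-1}\pm\ep.
\end{equation}
Since $0\le\mu_{u,v}<1$ and $2\ep\le\mu_{u+1,v}\le1/2$, we have $0\le M<p$. By the induction hypothesis, both
$q\mu_{u+1,v}$ and $p\mu_{u,v-1}$ are $\mu_{u+1,v-1}\pm\ep$. Thus, multiplying the two parts of~\eqref{eq:wrap} by $q$
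and~$p$, respectively, and subtracting, we get
\[|qM-pM'|\le(p+q+2)\ep\le(P+1)\lambda<1.\]
So $qM=pM'$, and $p\mid M$. This forces $M=M'=0$, which is~\eqref{eq:ratio}.
\end{proof}

\subsection{Reciprocals and iterated products}

We would like to multiply $\vec h$ by an integer close to $1/(W\Phi(\vec h))$. We cannot compute such an integer in
binary, but we only need its residues, and these are given by a geometric series.
\begin{Lem}\label{lem:recip}
$\vtc$ proves that we can compute a residue sequence $\vec w$ with $\Phi(\vec w)\approx_{6/(TW)}1/W$.
\end{Lem}
\begin{proof}
Put $\mu=\Phi(\vec h)$, and let $s$ be least such that $2^sW\mu>T/2$. It exists as $\mu\ge\lambda$. Since $W\le T/2$ and
$\mu\le2^{-k}$, we have $s>k$; by minimality, $2^sW\mu\le T$. Define
\[\theta=\frac1{2^sW},\qquad B=T-\lceil2^sW\mu\rceil.\]
Then
\begin{equation}\label{eq:theta}
0\le B<T/2,\qquad\Phi(\vec h)=(T-B)\theta\pm\theta,\qquad\theta\ge\mu/T\ge T\delta,
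\end{equation}
where the last inequality uses~\eqref{eq:param}. For $j\le t$, let
\[\vec y_j=\sum_{u<j}B^{j-1-u}T^u\vec h.\]
The powers of~$B$ are evaluated separately modulo each~$p_i$, by Lemma~\ref{lem:div} and Corollary~\ref{cor:modprod}; we do
not claim that they exist as integers. We have $\vec y_0=\vec0$ and $\vec y_{j+1}=B\vec y_j+T^j\vec h$. We prove
\begin{equation}\label{eq:geom}
\Phi(\vec y_j)\approx_{\ep_j}T^j\theta,\qquad\text{where}\quad\ep_j=\bigl(2^{-j}+4/T\bigr)T^j\theta,
\end{equation}
by induction on $j\le t$. This is a $\tc$ formula, because $T^j\theta\le2^k\theta\le1$.

For $j=0$, it holds as $\Phi(\vec0)=0$ and $\ep_0\ge\theta$. Assume it holds for~$j$. By Lemma~\ref{lem:lin}
and~\eqref{eq:theta}, $\Phi(\vec y_{j+1})$ approximates $BT^j\theta+T^j(T-B)\theta=T^{j+1}\theta$ modulo~$1$, with error at
most
\[B(\ep_j+\delta)+T^j(\theta+\delta)\le\tfrac12T\ep_j+T^j\theta+T^{j+1}\delta
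  \le\tfrac12T\ep_j+2T^j\theta=\ep_{j+1}.\]

Finally, put $\vec w=2^{s-k}\vec y_t$. Recall that $T^t=2^k$ and $2^{-t}=1/T$. By~\eqref{eq:geom} and
Lemma~\ref{lem:lin}, $\Phi(\vec w)$ approximates $2^s\theta=1/W$ modulo~$1$, with error at most
\[2^{s-k}(\ep_t+\delta)\le\frac5T\,2^s\theta+\frac1T\,2^s\theta=\frac6{TW}.\qedhere\]
\end{proof}

Multiplication of $\vec w$ by an integer now mirrors multiplication modulo~$W$.
\begin{Thm}\label{thm:prod}
$\vtc$ proves: let $n\ge1$, $2\le W\le2^n$, and $0\le X_v<2^n$ for $v<n$. From a power table up to $(n+2)^{20}$, we can
compute a sequence $\p{Y_v:v\le n}$ such that $0\le Y_v<W$, $Y_0=1$, and
\[Y_{v+1}\equiv Y_vX_v\pmod W\qquad\text{for all $v<n$.}\]
\end{Thm}
\begin{proof}
For $v\le n$, let $\vec x_v=\bigl(\prod_{u<v}X_u\bigr)\vec w$, where the product is again evaluated separately modulo
each~$p_i$. Thus $\vec x_0=\vec w$ and $\vec x_{v+1}=X_v\vec x_v$. Put
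\[R_v=\bigl\lfloor W\Phi(\vec x_v)+\tfrac12\bigr\rfloor,\qquad\eta_v=2^{(n+1)v}\frac6{TW}.\]
We have $\delta\le\eta_v$ by~\eqref{eq:param}, and $W\eta_v<1/2$ as $t\ge n(n+1)+4$.

Suppose that $\Phi(\vec x_v)\approx_{\eta_v}R/W$ for some integer~$R$. Then $W\Phi(\vec x_v)=R+MW\pm W\eta_v$ for some
integer~$M$, and the error is less than $1/2$. Hence $R_v=R+MW$. In other words, $R_v\equiv R\pmod W$, and
\begin{equation}\label{eq:round}
\Phi(\vec x_v)=R_v/W\pm\eta_v.
\end{equation}
By Lemma~\ref{lem:recip}, this applies to $v=0$ with $R=1$. If \eqref{eq:round} holds for $v<n$, then by
Lemma~\ref{lem:lin}, it applies to $v+1$ with $R=R_vX_v$, since $X_v(\eta_v+\delta)\le\eta_{v+1}$. So \eqref{eq:round}
holds for all $v\le n$ by induction, and consequently $R_0\equiv1$ and $R_{v+1}\equiv R_vX_v\pmod W$. As $0\le R_v\le W$,
it remains to put $Y_v=R_v$ if $R_v<W$, and $Y_v=0$ otherwise.
\end{proof}
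Shorter sequences can be padded with~$1$s. If the modulus is large enough, we get exact products:
\begin{Cor}\label{cor:exact}
$\vtc$ proves: let $X_v\ge0$ for $v<m$, and $m+\sum_{v<m}\lh{X_v}<n$. From a power table up to $(n+2)^{20}$, we can compute
$\p{Y_v:v\le m}$ such that $Y_0=1$ and $Y_{v+1}=Y_vX_v$ for $v<m$.
\end{Cor}
\begin{proof}
Apply Theorem~\ref{thm:prod} with $W=2^n$, and let $s_v=\sum_{u<v}\lh{X_u}$. If $Y_v\le2^{s_v}$, then
$Y_vX_v\le2^{s_{v+1}}<W$, so the congruence $Y_{v+1}\equiv Y_vX_v$ is an equality, and $Y_{v+1}\le2^{s_{v+1}}$. The result
follows by induction.
\end{proof}

\section{Modular exponentiation}\label{sec:pow}

It remains to construct power tables. Very small ones are easy to get.
\begin{Lem}\label{lem:base}
$\vtc$ proves: if $(y+1)^4<\lh z$, then $\tab[y]$.
\end{Lem}
\begin{proof}
Consider arrays indexed by $p,a,r\le y$, with $y+1$ bits for each entry. Such an array has $(y+1)^4$ bits, so it is coded
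by a small number below~$z$. Hence the statement ``some array satisfies Definition~\ref{def:table} for all exponents up
to~$r$'' is a bounded formula of the first sort. It holds for $r=0$. If it holds for $r<y$, we fill in the entries for
$r+1$ by comprehension. By induction, it holds for $r=y$.
\end{proof}

To pass to larger tables, we use Chinese remaindering on exponents. The idea is due to~\cite{hab}, and we follow its
version in \cite[\S7]{j22}. Let $D\ge p$ be a product of a few very small primes $d_i$ not dividing $p-1$. For
$r\le D$, the fraction $r/D$ is a sum of a small integer and fractions with denominators~$d_i$. So $a^{r/D}$ is a short
product of powers of $a$ and of the roots $a^{1/d_i}$. This gives all powers of $a^{1/D}$, among which are the powers
of~$a$.
\begin{Lem}\label{lem:lift}
$\vtc$ proves: if $\lh x\ge16$ and $\tab\bigl[\lh x^{260}\bigr]$, then $\tab[x]$.
\end{Lem}
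\begin{proof}
Put $l=\lh x$ and $n=l^{12}$, and fix a power table up to $l^{260}\ge(n+2)^{20}$. Let $p\le x$ be a prime, $G=\zg p$, and
$a\in G$. By Theorem~\ref{thm:prod} with $W=p$, we can compute products of up to $n$ elements of~$G$. In particular, we
have $y^j$ for $y\in G$ and $|j|\le n$, using $y^{-1}$ for negative~$j$. The usual laws for products and powers hold by
induction, provided the lengths and exponents stay in this range.

We first show that $y\mapsto y^d$ permutes $G$ whenever $d<l^{10}$ is a prime not dividing $p-1$. The map is a
homomorphism, so by $\php$, it is enough to show that its kernel is trivial. Assume that $y\ne1$ and $y^d=1$. The least
$j>0$ with $y^j=1$ divides~$d$, hence it equals~$d$. The cosets $\{zy^j:j<d\}$ therefore partition $G$ into sets of
size~$d$. If $Z$ is the set of their least elements, then $\p{z,j}\mapsto zy^j$ is a bijection from $Z\times[0,d)$
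onto~$G$. Thus $d\card(Z)=p-1$, a contradiction.

By Lemma~\ref{lem:primes}, there are $2l$ primes below $(2l)^5\le l^{10}$. At most $L(p-1)$ of them divide $p-1$, and
$L(p-1)<l$ by~\eqref{eq:log}. So the first $l$ primes $d_0,\dots,d_{l-1}$ not dividing $p-1$ are below $l^{10}$. Their
partial products exist by Corollary~\ref{cor:exact}, and the last one is at least $2^l>p$. Let $D=\prod_{i<m}d_i$ be the
first one that is at least~$p$. Then $1\le m\le l$, and $D<pl^{10}$ is a small number.

For $i<m$, put $D_i=D/d_i$ and $c_i=D_i^{-1}\rem d_i$, and let $b_i\in G$ be the unique element with $b_i^{d_i}=a$. The
number $\sum_ic_iD_i-1$ is divisible by each~$d_i$, hence by~$D$, using induction along the partial products. Thus
\[\sum_{i<m}c_iD_i=1+cD\qquad\text{with}\quad0\le c<m.\]
For $0\le r\le D$, define
\[u_i(r)=rc_i\rem d_i,\qquad u(r)=\sum_{i<m}\fdiv{rc_i}{d_i}-rc.\]
Then $Du(r)=r-\sum_iu_i(r)D_i$, so $|u(r)|\le m$. We may therefore define in~$G$
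\[f(r)=a^{u(r)}\prod_{i<m}b_i^{u_i(r)},\qquad b=a^{-c}\prod_{i<m}b_i^{c_i}.\]
We have $f(0)=1$. Also $f(D)=a$, as $u_i(D)=0$ and $u(D)=1$. For $r<D$, let
$\gamma_i=\fl{(r+1)c_i/d_i}-\fl{rc_i/d_i}\in\{0,1\}$. Then
\[u_i(r)+c_i=u_i(r+1)+\gamma_id_i,\qquad u(r+1)=u(r)-c+\sum_{i<m}\gamma_i,\]
and consequently
\[bf(r)=a^{u(r)-c}\prod_{i<m}\bigl(b_i^{u_i(r+1)}a^{\gamma_i}\bigr)=f(r+1).\]
All exponents used so far have absolute value at most $2l^{10}\le n$.

Since $D\ge p$, Lemma~\ref{lem:period} extends $f$ to a function $b^r$ defined for all~$r$, with $b^0=1$, $b^D=a$, and
$b^{r+s}=b^rb^s$. Hence $E(p,a,r)=b^{rD}$ satisfies the recurrence in Definition~\ref{def:table}. The construction makes no
arbitrary choices: it defines $E(p,a,r)$ by one $\tc$ function of $p$, $a$, $r$, $x$, and the given table. By
comprehension, its values form a power table up to~$x$.
\end{proof}

\begin{Thm}\label{thm:tab}
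$\vtc$ proves $\forall x\,\tab[x]$.
\end{Thm}
\begin{proof}
We may assume that $x$ exceeds any given standard constant. Put $x_1=\lh x^{260}$ and $x_2=\lh{x_1}^{260}$. Then
$(x_2+1)^4$ is bounded by a fixed polynomial in the length of~$\lh x$. So for large~$x$, we have $(x_2+1)^4<\lh x$, as well
as $\lh x,\lh{x_1}\ge16$. Lemma~\ref{lem:base} gives $\tab[x_2]$, and two applications of Lemma~\ref{lem:lift} give
$\tab[x_1]$ and $\tab[x]$.
\end{proof}

\section{Iterated multiplication and division}\label{sec:main}

The power tables assumed in Sections \ref{sec:small} and~\ref{sec:crr} are now known to exist, and Je\v r\'abek's theorem
follows.
\begin{Thm}\label{thm:main}
$\vtc$ proves $\imul$.
\end{Thm}
\begin{proof}
Given $m$ and~$X$, take $n>m+\sum_{v<m}\lh{X^{[v]}}$. Fix a power table up to $(n+2)^{20}$ by Theorem~\ref{thm:tab}. For
each $u<m$, Corollary~\ref{cor:exact} computes the partial products $Y_{u,u}=1,Y_{u,u+1},\dots,Y_{u,m}$ of
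$X^{[u]},\dots,X^{[m-1]}$. They are given by a $\tc$ function of $u$, $v$, and the fixed data. By comprehension, there
is a set $Y$ with $Y^{[u,v]}=Y_{u,v}$, and it witnesses $\imul$.
\end{proof}
\begin{Cor}
$\vtc$ proves $\Div$, and the existence of a primitive root modulo every small prime.
\end{Cor}
\begin{proof}
Division by~$1$ is trivial. To divide $Y$ by $X\ge2$, apply Theorems \ref{thm:tab} and~\ref{thm:prod} with $W=X$, $X_0=Y$,
and $n$ large enough. We get $0\le Y_1<X$ with $Y\equiv Y_1\pmod X$, as needed. The second claim combines Theorems
\ref{thm:tab} and~\ref{thm:cyc}.
\end{proof}
Je\v r\'abek~\cite{j15} showed that $\vtc+\imul$ proves the $\mathit{RSUV}$ translations of induction and minimization for
$\Sigma^b_0$ formulas in Buss's language. As in~\cite{j22}, Theorem~\ref{thm:main} transfers these schemata to $\vtc$
itself.

\section{Conclusion}\label{sec:concl}

Both vicious circles in the formalization of iterated multiplication can be avoided. Generators of $\zg p$ require only
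powers and sums, and the passage from residues back to binary requires only one almost linear map. With these in hand,
the proof consists of a single step from small power tables to much larger ones, applied twice.

Our argument uses counting throughout, so it does not reprove the side results of~\cite{j22} on weaker theories. These
include the description of polylogarithmic cuts of models of~$V^0$, and a $\Delta_0$ definition of modular powering whose
recurrence is provable in $\idz$ with the weak pigeonhole principle. For the same reason, it does not address the question
of Atserias, recalled in~\cite{j22}, whether such a definition exists in $\idz$ alone.

\end{document}
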